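\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[hmargin=1.2in,vmargin=1.2in]{geometry}

\title[Optimal LRC at and beyond the Hasse--Weil bound]{Optimal locally repairable codes at and beyond the Hasse--Weil bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{ex}[lemma]{Example}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\fE{\mathfrak{E}}
\def\mL{\mathcal{L}}
\def\mP{\mathcal{P}}
\def\mG{\mathcal{G}}
\def\mN{\mathcal{N}}

\begin{document}

\begin{abstract}
Li, Ma and Xing used maximal elliptic curves to construct $q$-ary optimal locally repairable codes of length up to $q+2\sqrt q$ and distance linear in the length, for six values of the locality $r$. Later work added further localities over special fields of square order.

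We construct such codes for every prime power $q$ and every odd $r$ with $4\le r+1\le2\sqrt q$. Their length is the largest multiple of $r+1$ not exceeding $q+2\sqrt q+1$, apart from a loss of one repair group in some cases where $q$ is odd and not prime. We also treat the even localities with $r+1=3(a^2+ab+b^2)$. We then prove a converse: if $k\ge r+2$ and $q$ is large, no curve of any genus gives other optimal codes of length above $q+1$ through the Goppa bound. Finally, we pass this limit by a different method. For fixed $r$ and $d\ge6$ with $r+3\le d\le 2r+2$, we show that optimal codes of length superlinear in $q$ exist. The general constructions of superlinear length known so far need $d\le r+2$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}
A linear code has {\it locality} $r$ if each coordinate is a linear function of at most $r$ other coordinates. This property allows a storage system to rebuild a lost symbol cheaply. Gopalan, Huang, Simitci and Yekhanin \cite{GHSY12} showed that an $[n,k,d]$ code with locality $r$ satisfies the Singleton-type bound
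\begin{equation}\label{eq:1}
d\le n-k-\left\lceil\frac kr\right\rceil+2 .
\end{equation}
The code is called {\it optimal} if equality holds. We study how long an optimal code over $\F_q$ can be. Throughout, $p$ is the characteristic of $\F_q$.

\subsection{Known results}
Tamo and Barg \cite{TB14} found optimal subcodes of Reed--Solomon codes of length up to $q$, and Jin, Ma and Xing \cite{JMX20} reached $q+1$. Some longer codes of very small distance were found on surfaces in \cite{BHHMV17}.

The first family with length above $q+1$ and distance linear in the length is due to Li, Ma and Xing \cite{LMX19}. They use automorphisms of a maximal elliptic curve that fix the origin. This gives lengths up to $q+2\sqrt q$ for $r=2$, and up to $q+2\sqrt q-r-2$ for $r=3,5,7,11,23$, in suitable characteristics. Ma and Xing \cite{MX23} added translations. On maximal curves they obtain the localities $2h-1$ with $h\mid(\sqrt q+1)^2$, and certain localities $ah^2-1$ with $h\mid\sqrt q+1$ and $a\mid24$. Huang and Zhao \cite{HZ26} recently treated two special families of ordinary curves. In the main theorems of these three papers $q$ is a square, although it is remarked in \cite{LMX19} that the method does not need this. Moreover, the locality is tied to a prescribed curve, and the length is at most $q+2\sqrt q$.

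Curves of higher genus have more points, and one may hope that they give longer codes. Genus two was used in \cite{HZ25}, but the optimal families obtained there have distance $3$ or $4$. For the different notion of $(r,\delta)$-locality with $\delta\ge3$, higher genus does help \cite{GSF25,MQW26}.

For small distance much longer codes exist. Guruswami, Xing and Yuan \cite{GXY19} obtained length $\Omega(q^{1+1/\lfloor(d-3)/2\rfloor})$ under the condition $d\le r+2$. The later constructions \cite{CMST20,KWG21,XY22} stay within this range when all symbols have locality $r$. Outside it, we know of superlinear lengths only for $d=6$: Ihringer and Zhou \cite{IZ26} obtained $q^{1+\varepsilon}$ for $(r,d)=(3,6)$.

\subsection{Our main results}
We fix the locality first and choose the curve afterwards. We also compose an automorphism of the curve with a translation, so that the resulting group wastes as few rational points as possible. All codes obtained in this way have parameters
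\begin{equation}\label{eq:2}
[\,n=(r+1)\ell,\quad k=rt+1,\quad d=(r+1)(\ell-t)\,],\qquad 1\le t<\ell .
\end{equation}
Put
\[L=\left\lfloor\frac{q+2\sqrt q+1}{r+1}\right\rfloor .\]

\begin{theorem}\label{thm:1.1}
Let $q$ be any prime power and let $r$ be odd with $4\le r+1\le2\sqrt q$. Then optimal $q$-ary codes with locality $r$ and parameters \eqref{eq:2} exist for all $1\le t<\ell\le L-1$. They also exist for $\ell=L$ if $p\nmid(r+1)L-1$ or if $(r+1)L=q+2\sqrt q+1$. The condition $p\nmid(r+1)L-1$ always holds when $q$ is prime, when $q$ is even, and when $p\mid r+1$.
\end{theorem}

For even localities, let $R=\Z[e^{2\pi i/3}]$. We call a positive integer a {\it norm} if it equals $|\alpha|^2$ for some $\alpha\in R$, that is, if it has the form $a^2+ab+b^2$. Let $\Pi(q)$ be the set of $\pi\in R$ with $|\pi|^2=q$, where for $p\equiv1\pmod3$ we also require $p\nmid\pi$. Put
\[\mN(q)=\{|\pi-1|^2:\ \pi\in\Pi(q)\}.\]
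This is a set of at most six integers.

\begin{theorem}\label{thm:1.2}
Let $r+1=3h$, where $h$ is a norm, and let $N\in\mN(q)$ be divisible by $h$. Then optimal $q$-ary codes with locality $r$ and parameters \eqref{eq:2} exist for all $1\le t<\ell\le N/(r+1)$. In particular, for $r=2$ and every $q\not\equiv2\pmod 3$, they exist whenever $3\ell\le q+\sqrt{3q}+1$.
\end{theorem}

Next we show that these theorems exhaust what the Goppa bound can give on any curve. We call a code {\it optimal by design} if it is a subcode of an algebraic geometry code whose designed distance already equals the right side of \eqref{eq:1}; see Definition \ref{def:1}. The codes of \cite{TB14,JMX20,LMX19,MX23,HZ26} attaining \eqref{eq:1} are of this kind, and so are those of Theorems \ref{thm:1.1} and \ref{thm:1.2}.

\begin{theorem}\label{thm:1.3}
Let $C$ be an $[n,k,d]$ code with locality $r\ge2$ and $k\ge r+2$. Suppose that $C$ is optimal by design on a curve of genus $g\ge1$.
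\begin{itemize}
\item[{\rm (i)}] We have $g=1$, and $C$ has parameters \eqref{eq:2} with $2\le t<\ell\le L$.
\item[{\rm (ii)}] If $r$ is even and $n>\frac{q+1}2+(2r+1)\sqrt q$, then $r+1=3h$ for a norm $h$, and $n\le N$ for some $N\in\mN(q)$ divisible by $h$.
\end{itemize}
\end{theorem}

\begin{cor}\label{cor:1.4}
Let $r\ge2$. Consider the codes with locality $r$, dimension $k\ge r+2$ and length $n>q+1$ that are optimal by design.
\begin{itemize}
\item[{\rm (i)}] If $q\ge(4r+2)^2$, their parameters all appear in Theorem \ref{thm:1.1} or \ref{thm:1.2}, with the possible exception of $\ell=L$ for odd $r$ when Theorem \ref{thm:1.1} does not supply this value.
\item[{\rm (ii)}] Such codes exist for infinitely many $q$ if and only if $r$ is odd or $(r+1)/3$ is a norm.
\end{itemize}
\end{cor}

Thus the even localities that occur are $2,8,20,26,38,\dots$, while $4,6,10,12,14,\dots$ do not occur for large $q$. To pass the length $q+2\sqrt q+1$, one needs another way of proving the distance. Our last result does this in a range of distances about twice as large as that of \cite{GXY19}.

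\begin{theorem}\label{thm:1.5}
Fix $r$ and $d\ge6$ with $r+3\le d\le2r+2$. There is a constant $c=c(r,d)>0$ such that, for every sufficiently large prime power $q$, an optimal $q$-ary code with locality $r$, distance $d$ and length $(r+1)\ell$ exists whenever
\[2\le\ell\le c\,q\,(\ln q)^{1/\lfloor(d-3)/2\rfloor}.\]
\end{theorem}

\begin{rmk}
\begin{itemize}
\item[(i)] The distance $d=2r+2$ belongs to the family \eqref{eq:2}. At this distance Theorem \ref{thm:1.5} replaces the length $q+2\sqrt q$ by a superlinear one, for every $r\ge2$. Its proof is probabilistic. For $(r,d)=(3,6)$ the result of \cite{IZ26} is stronger.
\item[(ii)] One would like to have Theorem \ref{thm:1.3} for all optimal linear codes of large distance, without the words ``by design''. We have neither proved nor disproved this. Theorem \ref{thm:1.5} shows that the length bound fails for such codes at $d=2r+2$. Already for $r=2$ and $k=3$, the question amounts to finding the largest plane sets with no four collinear points. To our knowledge that size is known only to lie between about $q+2\sqrt q$ and about $2q$; see \cite{BH05}.
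\end{itemize}
\end{rmk}

\subsection{Organization of the paper}
Section \ref{sec:2} collects the results that we quote. Section \ref{sec:3} supplies the elliptic curves and their group actions, and Section \ref{sec:4} derives Theorems \ref{thm:1.1} and \ref{thm:1.2} from them. Theorem \ref{thm:1.3} and Corollary \ref{cor:1.4} are proved in Section \ref{sec:5}, and Theorem \ref{thm:1.5} in Section \ref{sec:6}.

\section{Preliminaries}\label{sec:2}

\subsection{Algebraic geometry codes}
Let $E/\F_q$ be a function field of genus $g$ with full constant field $\F_q$, and let $\mP=\{P_1,\dots,P_n\}$ be a set of rational places. Let $D$ be a divisor with $\deg D<n$ whose support avoids $\mP$. For a subspace $V$ of the Riemann--Roch space $\mL(D)$, put
\[C(\mP,V)=\{(f(P_1),\dots,f(P_n)):\ f\in V\}.\]
This code has dimension $\dim V$. Its distance is at least the designed distance $n-\deg D$, which is the Goppa bound.

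\begin{defn}\label{def:1}
A code of dimension $k$ and locality $r$ is {\it optimal by design} if, up to scaling of coordinates, it equals some $C(\mP,V)$ with $V\subseteq\mL(D)$ and
\[\deg D=k+\lceil k/r\rceil-2 .\]
\end{defn}

By \eqref{eq:1}, such a code is optimal. Allowing the support of $D$ to meet $\mP$, as in \cite{JMX20,MX23}, gives nothing more, since $D$ can be replaced by an equivalent divisor.

\begin{lemma}\label{lem:2.1}
Let $B$ be a divisor and $s=\dim\mL(B)$. If $g\ge1$ and $s\ge2$, then $\deg B\ge s$. If $g\ge2$ and $s\ge3$, then $\deg B\ge s+1$.
\end{lemma}
\begin{proof}
If $\deg B\ge2g-1$, then $\deg B=s+g-1$ by the Riemann--Roch theorem. Otherwise $\deg B\ge2s-2$ by Clifford's theorem \cite[Theorem 1.6.13]{St09}.
\end{proof}

If $g=1$, then $\dim\mL(B)=\deg B$ whenever $\deg B\ge1$. In particular, $\mL(P)=\F_q$ for every rational place $P$.

\subsection{Extensions of function fields}
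We use the Hurwitz genus formula and the following facts from \cite[Chapters 3 and 5]{St09}.

\begin{lemma}\label{lem:2.2}
\begin{itemize}
\item[{\rm (i)}] {\rm (Hasse--Weil)} A function field of genus $g$ over $\F_q$ has at most $q+1+2g\sqrt q$ rational places.
\item[{\rm (ii)}] A place that splits completely in two finite separable extensions splits completely in their compositum.
\item[{\rm (iii)}] {\rm (Castelnuovo)} If a function field is the compositum of two subfields of genera $g_1,g_2$ and indices $n_1,n_2$, then its genus is at most $n_1g_1+n_2g_2+(n_1-1)(n_2-1)$.
\end{itemize}
\end{lemma}

\subsection{Elliptic curves over finite fields}
Let $\fE/\F_q$ be an elliptic curve with origin $O$, group law $\oplus$ and function field $E$. We identify $\fE(\F_q)$ with the set of rational places of $E$. By an {\it automorphism of $(\fE,O)$} we mean one that fixes $O$ and is defined over $\F_q$. These form a group whose order divides $24$. Every $\F_q$-automorphism of the curve $\fE$ has the form $P\mapsto\alpha(P)\oplus Q$, where $\alpha$ is an automorphism of $(\fE,O)$ and $Q\in\fE(\F_q)$.

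The endomorphism ring of $\fE$ over $\overline{\F}_q$ is an order in an imaginary quadratic field if $\fE$ is ordinary. Otherwise it is an order in the quaternion algebra ramified at $p$ and $\infty$. The Frobenius endomorphism $\pi$ satisfies $\deg\pi=q$ and $\deg(\pi-1)=|\fE(\F_q)|$, and its trace is prime to $p$ if $\fE$ is ordinary. See \cite[Chapters III and V]{Si86}. We need the following part of Waterhouse's theorem.

\begin{lemma}[\cite{Wa69}]\label{lem:2.3}
Let $N$ be an integer with $|N-q-1|\le2\sqrt q$. If $p\nmid N-1$ or $N=q+2\sqrt q+1$, then some elliptic curve over $\F_q$ has exactly $N$ rational points.
\end{lemma}

\subsection{Independent sets in hypergraphs}
A set of vertices of a hypergraph is {\it independent} if it contains no edge. The next result is the main theorem of Lee and Lefmann \cite{LL20}. It extends a theorem of Ajtai, Koml\'os, Pintz, Spencer and Szemer\'edi.

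\begin{lemma}[\cite{LL20}]\label{lem:2.4}
Let $J\ge2$ and $\theta\ge1.5$. Consider a hypergraph on $M$ vertices whose edges have sizes $2,\dots,J$, with $e_j$ edges of size $j$. Suppose that any two edges share at most one vertex, that the edges of size $2$ form no $3$-cycle and no $4$-cycle, and that
\[je_j/M\le\theta^{j-1}(\ln\theta)^{(J-j)/(J-1)}\qquad(2\le j\le J).\]
Then there is an independent set of size at least $c_J(M/\theta)(\ln\theta)^{1/(J-1)}$, where $c_J>0$ depends only on $J$.
\end{lemma}

\section{Elliptic curves with many free orbits}\label{sec:3}
The groups in the next proposition extend a group of translations by an automorphism, as in \cite{MX23}. The additional ingredient is the choice of the point $Q$.

\begin{prop}\label{prop:3.1}
Let $\fE/\F_q$ have $N$ rational points. Let $\omega$ be $-1$ or an automorphism of $(\fE,O)$ of order $3$, and let $e\in\{2,3\}$ be its order. Let $T\subseteq\fE(\F_q)$ be a subgroup with $\omega(T)=T$, and put $r+1=e|T|$. Then there is $z\in E$ with $[E:\F_q(z)]=r+1$ such that $\lfloor N/(r+1)\rfloor$ rational places of $\F_q(z)$ split completely in $E$.
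\end{prop}
\begin{proof}
The endomorphism $1-\omega$ acts on the finite group $H=\fE(\F_q)/T$. If it is not surjective on $H$, choose $Q\in\fE(\F_q)$ whose class lies outside the image. Otherwise take $Q=O$. Put $\sigma(P)=\omega(P)\oplus Q$.

Since $1+\omega+\dots+\omega^{e-1}=0$, the map $\sigma$ has order $e$. It normalizes the group of translations by $T$, and its nontrivial powers are not translations. Hence $\sigma$ and these translations generate a group $\mG$ of order $r+1$. The nonzero isogeny $1-\omega$ is surjective on $\fE(\overline{\F}_q)$, so $\sigma$ fixes a point over $\overline{\F}_q$. Therefore $E/E^{\mG}$ is ramified, and $E^{\mG}$ has genus $0$ by the Hurwitz formula. It has a rational place, so $E^{\mG}=\F_q(z)$ for some $z$.

As $e$ is prime, the $\mG$-orbit of $P\in\fE(\F_q)$ has $r+1$ elements unless $\sigma$ fixes the class of $P$ in $H$. That happens exactly when $(1-\omega)(P)=Q$ in $H$. If $1-\omega$ is not surjective on $H$, no class is fixed, and there are $N/(r+1)$ orbits of size $r+1$. Otherwise $1-\omega$ is bijective on $H$ and exactly one class is fixed. Then the number of such orbits is $(N-|T|)/(r+1)$, which equals $\lfloor N/(r+1)\rfloor$ because $|T|<r+1$. Each of these orbits lies over a completely split rational place.
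\end{proof}

If $\omega$ has order $3$, then $\omega^2+\omega+1=0$. We identify $\Z[\omega]$ with $R$, so that $\fE(\F_q)$ becomes an $R$-module.

\begin{lemma}\label{lem:3.2}
A finite $R$-module of order $N$ has a submodule of order $h$ if and only if $h$ is a norm dividing $N$.
\end{lemma}
\begin{proof}
A positive integer is a norm exactly when each prime $\equiv2\pmod 3$ divides it to an even power. For a prime $u$, the simple $R$-modules of $u$-power order have order $u^2$ if $u\equiv2\pmod3$, and order $u$ otherwise. So the order of every finite module is a norm. Conversely, let $h$ be a norm dividing $N$. For each prime $u$, some term of a composition series of the $u$-primary component has order equal to the $u$-part of $h$. Take the sum of these terms.
\end{proof}

\begin{lemma}\label{lem:3.3}
The set $\mN(q)$ consists exactly of the numbers $|\fE(\F_q)|$, where $(\fE,O)$ runs over the elliptic curves over $\F_q$ with an automorphism of order $3$. It is empty if $q\equiv2\pmod3$. Otherwise it contains some $N\ge q+\sqrt{3q}+1$.
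\end{lemma}
\begin{proof}
Let $\omega$ be such an automorphism. The Frobenius $\pi$ commutes with $\omega$. The centralizer of $\omega$ in the endomorphism algebra is $\Q(\omega)$, and $\pi$ is integral, so $\pi\in R$. Moreover $|\pi|^2=q$ and $|\pi-1|^2=|\fE(\F_q)|$. If $p\equiv1\pmod 3$, then $p$ splits in $\Q(\omega)$, so this field does not embed in a quaternion algebra ramified at $p$. In that case $\fE$ is ordinary and $p\nmid\pi$. Thus $\pi\in\Pi(q)$ in all cases.

If $q\equiv2\pmod3$, then $q$ is not a norm and $\Pi(q)$ is empty. Otherwise a curve with such an automorphism exists. For $p=3$ take $y^2=x^3-x$ with $x\mapsto x+1$. For $q\equiv1\pmod3$ take $y^2+y=x^3$ and multiply $x$ by a primitive cube root of unity. Let $\pi$ be the Frobenius of this curve.

Each of the six units $\varepsilon\in R$ is an automorphism of the curve. Twisting by it \cite[Chapter X]{Si86} gives a curve over $\F_q$ whose Frobenius corresponds to $\varepsilon\pi$ under an isomorphism over $\overline{\F}_q$. Since $\omega$ commutes with $\varepsilon\pi$, it is defined over $\F_q$ on the twist. By unique factorization in $R$, every element of $\Pi(q)$ is some $\varepsilon\pi$ or its complex conjugate. So every element of $\mN(q)$ occurs.

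Finally, the numbers $\varepsilon\pi$ form a regular hexagon of radius $\sqrt q$. One of them has real part at most $-\sqrt{3q}/2$, and then $|\varepsilon\pi-1|^2\ge q+\sqrt{3q}+1$.
\end{proof}

\section{Construction of the codes}\label{sec:4}

\subsection{A general construction}
The function space below is of the type introduced in \cite{LMX19} and used in \cite{MX23}. We give a short proof that does not need the extension to be Galois.

\begin{prop}\label{prop:4.1}
Let $E/\F_q$ be an elliptic function field and let $z\in E$ with $[E:\F_q(z)]=r+1\ge3$. Suppose that $\ell$ rational places of $\F_q(z)$ split completely in $E$. Then for $1\le t<\ell$ there is a code with locality $r$ and parameters \eqref{eq:2} that is optimal by design.
\end{prop}
\begin{proof}
By the Hasse--Weil bound $3\ell<3(q+1)$, so $\ell\le q$. After a fractional linear change of $z$, the split places are the zeros of $z-\beta_1,\dots,z-\beta_\ell$ with $\beta_i\in\F_q$. Let $A$ be the pole divisor of $z$ in $E$ and let $A_i$ be the zero divisor of $z-\beta_i$. Let $\mP$ consist of the $(r+1)\ell$ places in $A_1,\dots,A_\ell$. Choose a basis $z,w_0=1,w_1,\dots,w_{r-1}$ of $\mL(A)$.

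For a place $P$ of $A_i$ we have
\[\mL(A-A_i+P)=(z-\beta_i)\mL(P)=\F_q\cdot(z-\beta_i).\]
Hence no nontrivial $\F_q$-linear combination of $w_0,\dots,w_{r-1}$ vanishes at $r$ places of $A_i$. Put
\[V=\Big\{\sum_{j=0}^{r-1}f_j(z)w_j:\ f_j\in\F_q[z],\ \deg f_0\le t,\ \deg f_j\le t-1\text{ for }j\ge1\Big\}\subseteq\mL(tA).\]
On $A_i$, the function $f=\sum_jf_j(z)w_j$ takes the same values as $\sum_jf_j(\beta_i)w_j$. So its values at any $r$ places of $A_i$ determine all the $f_j(\beta_i)$, and hence its value at the remaining place. Thus $C(\mP,V)$ has locality $r$.

If $f$ vanishes on $\mP$, then each $f_j$ has $\ell>t$ roots and is zero. Therefore $k=rt+1$. Finally $\deg(tA)=(r+1)t=k+\lceil k/r\rceil-2$, so the code is optimal by design and $d=(r+1)(\ell-t)$.
\end{proof}

\subsection{Odd locality}
\begin{proof}[Proof of Theorem \ref{thm:1.1}]
Put $h=(r+1)/2$ and $n_0=(r+1)L$. Since $r+1\le2\sqrt q$, we have $q+1<n_0\le q+2\sqrt q+1$.

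If $p\nmid n_0-1$ or $n_0=q+2\sqrt q+1$, put $N=n_0$. Otherwise put $N=n_0-h$. In the second case $p\mid n_0-1$ and $h\mid n_0$, so $p\nmid h$ and $p\nmid N-1$. Also $N>q+1-\sqrt q$. In both cases Lemma \ref{lem:2.3} gives a curve with $N$ rational points.

As $h\mid N$, the group $\fE(\F_q)$ has a subgroup $T$ of order $h$. Apply Proposition \ref{prop:3.1} with $\omega=-1$, and then Proposition \ref{prop:4.1}. This gives the codes for all $\ell\le\lfloor N/(r+1)\rfloor$. The last number is $L$ in the first case and $L-1$ in the second.

If $p\mid r+1$, which includes $p=2$, then clearly $p\nmid n_0-1$. If $q=p$, then $p\ge5$ and $p<n_0-1\le p+2\sqrt p<2p$, so again $p\nmid n_0-1$.
\end{proof}

\begin{ex}{\rm
For $q=49$ and $r=3$ we obtain length $64$, and for $q=256$ and $r=7$ we obtain length $288$. The main theorem of \cite{LMX19} gives $56$ and $272$. Over the prime field $\F_{101}$ we obtain length $120$ for each of $r=3,5,7,9,11,19$.
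}\end{ex}

\subsection{Even locality}
\begin{proof}[Proof of Theorem \ref{thm:1.2}]
By Lemma \ref{lem:3.3}, there is a curve with $N$ rational points and an automorphism $\omega$ of order $3$. By Lemma \ref{lem:3.2}, it has an $\omega$-stable subgroup of order $h$. Now apply Propositions \ref{prop:3.1} and \ref{prop:4.1}. For $r=2$ we have $h=1$, and the last assertion follows from Lemma \ref{lem:3.3}.
\end{proof}

\begin{ex}{\rm
If $q$ is a square and $p\equiv2\pmod3$, then $-\sqrt q\in\Pi(q)$, so $(\sqrt q+1)^2\in\mN(q)$. For $q=64$ we obtain length $81$ with $r=2$ or $r=8$; for $r=2$ the length in \cite{LMX19} is $78$. For $q=41^2$ we obtain length $1764=q+2\sqrt q+1$ with $r=20$.
}\end{ex}

\section{The limit of constructions via curves}\label{sec:5}

\subsection{Structure of codes that are optimal by design}
We prove a converse of Proposition \ref{prop:4.1}. The chains in its proof come from the proof of \eqref{eq:1} in \cite{GHSY12}.

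\begin{prop}\label{prop:5.1}
Let $C=C(\mP,V)$, with $V\subseteq\mL(D)$, be optimal by design on a function field $E$ of genus $g\ge1$. Assume $r\ge2$ and $k\ge r+2$. Then $g=1$, and $C$ has parameters \eqref{eq:2} with $t\ge2$. Moreover, there is $z\in E$ with $[E:\F_q(z)]=r+1$ such that $\mP$ is the set of places above $\ell$ completely split rational places of $\F_q(z)$.
\end{prop}
\begin{proof}
Put $t=\lceil k/r\rceil-1\ge1$, so that $rt\le k-1$ and $\deg D=k+t-1$. We identify a subset $S\subseteq\mP$ with the sum of its places. Let $\rho(S)$ be the dimension of the projection of $C$ to $S$, and put $\eta(S)=|S|-\rho(S)$. The space $V_S=V\cap\mL(D-S)$ has dimension $k-\rho(S)$, and
\[\deg(D-S)=\dim V_S+t-1-\eta(S).\]
Lemma \ref{lem:2.1} therefore gives
\begin{align}
\eta(S)&\le t-1\quad\text{if }\rho(S)\le k-2,\label{eq:3}\\
\eta(S)&\le t-2\quad\text{if }\rho(S)\le k-3\text{ and }g\ge2.\label{eq:4}
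\end{align}

{\it Step 1: the genus and the dimension.} By a {\it repair group} we mean a minimal set $A\subseteq\mP$ with $\rho(A)<|A|$ that has at most $r+1$ elements. By locality, every place of $\mP$ lies in a repair group. A {\it chain} is a sequence $S_0=\emptyset$, $S_j=S_{j-1}\cup A_j$, where $A_j$ is a repair group not contained in $S_{j-1}$. Each coordinate in $A_j$ is a linear function of the others, so
\[\rho(S_j)\le\rho(S_{j-1})+|A_j\setminus S_{j-1}|-1.\]
Hence $\rho(S_j)\le rj$ and $\eta(S_j)\ge j$. For $j<t$ we have $\rho(S_j)<k$, so $S_j\ne\mP$. Thus every chain with fewer than $t$ steps can be extended to $t$ steps.

Take a chain with $t$ steps. We have $\rho(S_{t-1})\le k-1-r\le k-3$ and $\eta(S_{t-1})\ge t-1$. So $g=1$ by \eqref{eq:4}. Next, $\eta(S_t)\ge t$, so \eqref{eq:3} gives $k-1\le\rho(S_t)\le rt\le k-1$. It follows that $k=rt+1$ and $\deg D=(r+1)t$. Since $k\ge r+2$, we have $t\ge2$. It also follows that each step raises $\rho$ by exactly $r$, and hence $|A_j\setminus S_{j-1}|=r+1$ for all $j$.

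Any two distinct repair groups can begin a chain. So the repair groups are pairwise disjoint and have size $r+1$. Call them $A_1,\dots,A_\ell$. Then $n=(r+1)\ell$, and $\ell\ge t+1$ because $n>\deg D$. This proves \eqref{eq:2}. A union $S$ of $j\le t$ repair groups has $\rho(S)=rj$, so
\begin{equation}\label{eq:5}
\dim V_S=r(t-j)+1,\qquad\deg(D-S)=(r+1)(t-j).
\end{equation}

{\it Step 2: the repair groups are linearly equivalent.} By \eqref{eq:5} with $j=t$, the sum of any $t$ repair groups is equivalent to $D$. As $\ell\ge t+1$, we may exchange one group for another, so $A_1\sim\dots\sim A_\ell$. Choose $z$ with $(z)=A_2-A_1$. Then $[E:\F_q(z)]=r+1$.

{\it Step 3: the repair groups are fibres of $z$.} Let $i\ge3$, and choose $w$ with $(w)=A_i-A_1$. Let $S$ be a union of $t-2$ repair groups other than $A_1,A_2,A_i$. By \eqref{eq:5}, $\dim V_S=2r+1$. For $a\in\{1,2,i\}$, the space $V_{S\cup A_a}$ has dimension $r+1=\deg(D-S-A_a)$, so it is all of $\mL(D-S-A_a)$.

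Divide $V_S$ by a function with divisor $S+A_1+A_2-D$. We get a space $W$ of dimension $2r+1$ that contains the three spaces $\mL(A_1+A_2-A_a)$. These are $\mL(A_2)$, $\mL(A_1)$ and $w\mL(A_2)$. Since $\mL(A_1)\cap\mL(A_2)=\F_q$, counting dimensions gives
\[w\mL(A_2)\subseteq W=\mL(A_1)+\mL(A_2).\]
Let $P,P'$ be distinct places of $A_2$. Take a nonconstant $f\in\mL(P+P')$; it has simple poles at both places. We can write
\[(w-w(P))f=f_1+f_2,\qquad f_1\in\mL(A_1),\quad f_2\in\mL(A_2).\]
The left side and $f_1$ are regular at all places of $A_2$ other than $P'$. So $f_2\in\mL(P')=\F_q$. Then the left side is regular at $P'$ too, which forces $w(P')=w(P)$.

Thus $w$ takes a constant value $\gamma$ on $A_2$, and $w-\gamma\in\mL(A_1-A_2)=\F_q\cdot z$. As $w$ is not constant, it is a multiple of $z-\beta$ for some $\beta\in\F_q$. So $A_i$ is the zero divisor of $z-\beta$.
\end{proof}

\subsection{Long codes come from Galois extensions}
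Counting split places by Galois theory is familiar in this subject; see \cite{Mi20} for polynomials. To keep the error term linear in $r$, we use a compositum of two conjugates instead of the whole Galois closure.

\begin{lemma}\label{lem:5.2}
Let $E/\F_q$ be an elliptic function field of degree $r+1$ over $F=\F_q(z)$. Suppose that $\ell$ rational places of $F$ split completely in $E$, and that $n=(r+1)\ell>\frac{q+1}2+(2r+1)\sqrt q$. Then $E/F$ is Galois.
\end{lemma}
\begin{proof}
The extension is separable because some place splits completely. Write $E=F(y)$, and suppose that $E/F$ is not Galois. Then the minimal polynomial of $y$ has an irreducible factor over $E$ of some degree $s$ with $2\le s\le r$. Let $y'$ be a root of this factor. The field $E'=F(y')$ is $F$-isomorphic to $E$, and $EE'$ has degree $s$ over both $E$ and $E'$.

By Lemma \ref{lem:2.2}(ii), the $\ell$ places split completely in $EE'$. So $EE'$ has at least $sn$ rational places, and its full constant field is $\F_q$. By Lemma \ref{lem:2.2}(iii), its genus is at most $2s+(s-1)^2=s^2+1$. The Hasse--Weil bound now gives
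\[n\le\frac{q+1}s+2\Big(s+\frac1s\Big)\sqrt q\le\frac{q+1}2+(2r+1)\sqrt q,\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1.3}]
Part (i) follows from Proposition \ref{prop:5.1} and the Hasse--Weil bound.

For (ii), let $z$ be as in Proposition \ref{prop:5.1}, and let $\fE$ be an elliptic curve with function field $E$. By Lemma \ref{lem:5.2}, $\F_q(z)$ is the fixed field of a group $\mG$ of automorphisms of $\fE$, of odd order $r+1$. Sending the map $P\mapsto\alpha(P)\oplus Q$ to $\alpha$ defines a homomorphism on $\mG$. Its kernel is the group of translations by some subgroup $T\subseteq\fE(\F_q)$.

The image is not trivial. Otherwise $E/\F_q(z)$ would be unramified, contrary to the Hurwitz formula. The order of the image is odd and divides $24$, so the image is generated by an automorphism $\omega$ of order $3$. The kernel is normal, so $\omega(T)=T$. By Lemma \ref{lem:3.2}, $h=|T|=(r+1)/3$ is a norm dividing $N=|\fE(\F_q)|$. By Lemma \ref{lem:3.3}, $N\in\mN(q)$. Clearly $n\le N$.
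\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:1.4}]
A curve of genus $0$ has only $q+1$ rational points, so Theorem \ref{thm:1.3} applies to the codes considered. If $q\ge(4r+2)^2$, then $r+1\le2\sqrt q$ and $\frac{q+1}2+(2r+1)\sqrt q<q+1$. This proves (i) and the necessity in (ii).

If $r$ is odd, then $(r+1)(L-1)>q+1$ for all large $q$, and we apply Theorem \ref{thm:1.1}. If $(r+1)/3$ is a norm, take any of the infinitely many primes $p\equiv-1\pmod{r+1}$ and put $q=p^2$. Then $(p+1)^2\in\mN(q)$ is divisible by $r+1$, and Theorem \ref{thm:1.2} gives length $(p+1)^2$.
\end{proof}

\section{Superlinear length for distance at most $2r+2$}\label{sec:6}
Fix $r$ and $d$ as in Theorem \ref{thm:1.5}. Implied constants depend only on $r$ and $d$. Put $m=d-3$ and $J=\lfloor(d-1)/2\rfloor$. Then
\[m\ge3,\qquad r\le m\le2r-1,\qquad J\ge2.\]
We use parity-check matrices of the same shape as in \cite{GXY19}, but choose a whole repair group at a time. Independent sets in sparse hypergraphs were used earlier to gain logarithmic factors for parity-check matrices without locality \cite{Le05}.

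\subsection{A random hypergraph}
For $x\in\{1,\dots,M\}$, choose a {\it block} $B_x=(v_{x,0},\dots,v_{x,r})$ of vectors in $\F_q^m$. All vectors are chosen independently and uniformly. Let $K$ be the space of $c=(c_0,\dots,c_r)\in\F_q^{r+1}$ with $\sum_ac_a=0$, and put $\phi_x(c)=\sum_ac_av_{x,a}$. The images under $\phi_x$ of linearly independent vectors are independent and uniform.

For $S\subseteq\{0,\dots,r\}$ with $|S|\ge2$, let $K_S$ consist of the vectors of $K$ supported in $S$. It has dimension $|S|-1$, so it has at most $2q^{|S|-2}$ subspaces of dimension one. A union bound gives, for every subspace $W\subseteq\F_q^m$,
\begin{equation}\label{eq:6}
\Pr\big[\phi_x(c)\in W\text{ for some nonzero }c\in K_S\big]\le2q^{|S|-2+\dim W-m}.
\end{equation}

We make three definitions.
\begin{itemize}
\item A vertex $x$ is {\it degenerate} if $\phi_x$ is not injective on $K$.
\item Two vertices $x\ne y$ are {\it twins} if, in one of the two orders, $\phi_y(K_{S'})\subseteq\phi_x(K_S)$ for some $S,S'$ with $2\le|S|=|S'|\le m$.
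\item A set $X$ of at least two vertices is an {\it edge} if there are sets $S_x$ and nonzero vectors $c_x\in K_{S_x}$, for $x\in X$, with $\sum_x|S_x|\le m+2$ and $\sum_x\phi_x(c_x)=0$.
\end{itemize}
Each $S_x$ has at least two elements and $m+2=d-1$, so an edge has at most $J$ vertices.

\begin{lemma}\label{lem:6.1}
\begin{itemize}
\item[{\rm (i)}] A given vertex is degenerate with probability $O(q^{-1})$. Two given vertices are twins with probability $O(q^{-2})$.
\item[{\rm (ii)}] Let $x\in X$, and fix all blocks other than $B_x$. Then $X$ is an edge with probability $O(q^{1-|X|})$.
\item[{\rm (iii)}] Let $x,y,u$ be distinct. Fix $B_x$ and $B_y$ so that $x,y$ are nondegenerate and not twins. Then $\{x,u\}$ and $\{y,u\}$ are both edges with probability $O(q^{-2})$.
\end{itemize}
\end{lemma}
\begin{proof}
There are $O(1)$ choices for the subsets of $\{0,\dots,r\}$ involved, so we may fix them.

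(i) The first claim is \eqref{eq:6} with $W=0$, since $m\ge r$. For the second, put $s=|S|-1$, so that $1\le s\le m-1$. The inclusion has probability at most $q^{-s(m-s)}\le q^{-(m-1)}\le q^{-2}$.

(ii) Apply \eqref{eq:6} with $S=S_x$ and $W=\sum_{y\in X\setminus\{x\}}\phi_y(K_{S_y})$. The exponent is at most
\[\sum_{y\in X}(|S_y|-1)-1-m\le(m+2-|X|)-1-m=1-|X|.\]

(iii) Let the two edges use the sets $S_x,S$ and $S_y,S'$ respectively. Put $W=\phi_x(K_{S_x})$ and $W'=\phi_y(K_{S_y})$. Then $\dim W=|S_x|-1$ and $\dim W'=|S_y|-1$, so
\begin{equation}\label{eq:7}
|S|-2+\dim W-m\le-1,\qquad|S'|-2+\dim W'-m\le-1.
\end{equation}
We need nonzero $c\in K_S$ and $c'\in K_{S'}$ with $\phi_u(c)\in W$ and $\phi_u(c')\in W'$. For linearly independent $c,c'$ these two events are independent. By a union bound and \eqref{eq:7}, such pairs contribute at most $4q^{-2}$.

If $c$ and $c'$ are proportional, then $c\in K_{S\cap S'}$ and $\phi_u(c)\in W\cap W'$. By \eqref{eq:6}, this case contributes at most $2q^{\nu}$, where
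\[\nu=|S\cap S'|-2+\dim(W\cap W')-m.\]
By \eqref{eq:7} we have $\nu\le-1$, and equality forces $W\cap W'=W=W'$. In that event $|S_x|=|S_y|\le m$, so $x$ and $y$ would be twins. Hence $\nu\le-2$.
\end{proof}

\begin{prop}\label{prop:6.2}
For large $q$, some choice of blocks has an independent set of $\Omega\big(q(\ln q)^{1/(J-1)}\big)$ nondegenerate vertices.
\end{prop}
\begin{proof}
Take $M=\lceil q^{1+1/(2J)}\rceil$ and $\lambda=M/q$. By Lemma \ref{lem:6.1}(ii), the expected number of edges of size $j$ is $O(M\lambda^{j-1})$. We count three kinds of {\it defects}.

(a) Degenerate vertices and pairs of twins. By Lemma \ref{lem:6.1}(i), their expected number is $O(\lambda^2)$.

(b) Pairs of distinct edges $X,Y$ with $|X\cap Y|\ge2$. We may assume that $Y$ has a vertex outside $X$, and we expose its block last. By Lemma \ref{lem:6.1}(ii), both sets are edges with probability $O(q^{2-|X|-|Y|})=O(q^{-|X\cup Y|})$. So the expected number of such pairs is $O(\lambda^{2J})$.

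(c) Cycles of length $3$ or $4$, formed by edges of size $2$, whose vertices are nondegenerate and include no twins. For a given $3$-cycle, parts (ii) and (iii) of Lemma \ref{lem:6.1} give probability $O(q^{-3})$. For a given $4$-cycle, fix the blocks of two opposite vertices and apply part (iii) independently to the other two. This gives probability $O(q^{-4})$. So the expected number of such cycles is $O(\lambda^4)$.

Since $J\ge2$, the expected number of defects is $O(\lambda^{2J})=O(q)=o(M)$. By Markov's inequality, some choice of blocks has $O(q)$ defects and $O(M\lambda^{j-1})$ edges of size $j$ for all $j$. Delete one vertex from each defect. For large $q$ at least $M/2$ vertices remain, and all of them are nondegenerate.

The hypergraph induced on the remaining vertices satisfies the hypotheses of Lemma \ref{lem:2.4} with $\theta=c'\lambda$, for a large enough constant $c'\ge3$. It therefore has an independent set of size $\Omega\big((M/\lambda)(\ln\lambda)^{1/(J-1)}\big)$. Finally, $M/\lambda=q$ and $\ln\lambda\ge(\ln q)/(2J)$.
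\end{proof}

\subsection{The codes}
\begin{proof}[Proof of Theorem \ref{thm:1.5}]
Note that $J-1=\lfloor(d-3)/2\rfloor$. Let $I$ be a set of $\ell\ge2$ vertices from the independent set of Proposition \ref{prop:6.2}, and put
\[C'=\Big\{(c_x)_{x\in I}\in K^I:\ \sum_{x\in I}\phi_x(c_x)=0\Big\}.\]
This code has length $n=(r+1)\ell$, locality $r$, and dimension at least $r\ell-m\ge1$.

Suppose that $C'$ has a nonzero word of weight at most $d-1=m+2$, and let $X=\{x:c_x\ne0\}$. If $|X|=1$, the vertex of $X$ is degenerate. If $|X|\ge2$, then $X$ is an edge. Both are impossible, so $C'$ has distance at least $d$.

Let $C$ be a subcode of $C'$ of dimension $k=r\ell-m$. Since $r\le m\le2r-1$, we have $\lceil k/r\rceil=\ell-1$. The right side of \eqref{eq:1} is therefore
\[(\ell+m)-(\ell-1)+2=m+3=d.\]
Hence $C$ is optimal and has distance exactly $d$.
\end{proof}

\begin{rmk}
The condition $d\ge6$ excludes only $(r,d)=(2,5)$, and it is needed for codes of the above shape. In that case $m=2$. The $3\ell$ differences $v_{x,a}-v_{x,b}$ with $a<b$ must then span distinct lines of $\F_q^2$, so $n\le q+1$.
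\end{rmk}

\end{document}
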